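\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem 1}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\Pro}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\KK}{\mathbb K}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\cs}{\mathsf c}
\newcommand{\sHom}{\mathcal H\!om}
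\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}

\title{The integral Chow ring of $\Mcal_0(\Fl,\mathbf d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the integral Chow ring of the stack of maps from smooth rational curves to any Grassmannian or variety of partial flags, in every degree and over every field. The relations are coefficients of two explicit families of rational functions. This extends the work of Cavalieri and Fulghesu on maps to projective space of odd degree and of degree two.
\end{abstract}

\maketitle

\section{Introduction}

Cavalieri and Fulghesu computed the integral Chow ring of the stack $\Mcal_0(\Pro^r,d)$ of degree $d$ maps from smooth rational curves to $\Pro^r$ for odd $d$ \cite{CF23}, and for $d=2$ in characteristic different from $2$ \cite{CF26}. We solve this problem for all varieties of partial flags and all degrees, over an arbitrary field $\Bbbk$. The statement needs some notation.

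Let $\Fl$ be the variety of successive quotients of $\Bbbk^N$ of dimensions $0<k_1<\dots<k_s<N$, and let $\mathbf d=(d_1,\dots,d_s)$ be non-negative integers. The stack
\[
\Mcal_0(\Fl,\mathbf d)=[\mathrm{Mor}_{\mathbf d}(\Pro^1,\Fl)/\PGL_2]
\]
parameterizes families $\pi\colon\Ccal\to B$ of smooth genus zero curves with surjections of vector bundles
\[
\Ocal^N=E_{s+1}\to E_s\to\dots\to E_1\to E_0=0,
\]
where $E_j$ has rank $k_j$ and degree $d_j$. Each $E_j$ is the quotient of $\pi^*V_j$, where $V_j=\pi_*E_j$ has rank $d_j+k_j$, by a bundle $P_j$ which is $\Ocal(-1)^{d_j}$ on geometric fibers. Let $\Bcal$ be the stack of curves with such bundles $V_j,P_j$ for $1\le j\le s$, and no maps between them. Over $\Bcal$ we regard $E_j=\pi^*V_j-P_j$ as a virtual bundle, and keep $E_0=0$, $E_{s+1}=\Ocal^N$.

Let $R$ be the polynomial ring over $\Z$ on a variable $t$ and on the coefficients of generic monic polynomials $v_j(z)$, $p_j(z)$ of degrees $d_j+k_j$ and $d_j$, for $1\le j\le s$. These variables stand for $c_1(\omega_\pi^{-1})$ and the Chern classes of $V_j$ and $P_j$, and are graded accordingly. Define an involution $\sigma$ and an operator $\partial$ on $R$ by
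\[
\sigma t=-t,\qquad \sigma v_j(z)=v_j(z),\qquad \sigma p_j(z)=p_j(z+t),\qquad \partial f=\frac{f-\sigma f}{t}.
\]
Then $\partial R$ is an ideal of the ring of invariants $R^\sigma$. We show in Proposition \ref{prop:amb} that $A^*(\Bcal)$ is
\[
\BB=\begin{cases}R^\sigma[c_3]/(c_3\cdot\partial R)&\text{if }\operatorname{char}\Bbbk\ne2,\\ R^\sigma&\text{if }\operatorname{char}\Bbbk=2,\end{cases}
\]
where $c_3$ has degree three. In characteristic $2$ we set $c_3=0$.

For a virtual bundle $\xi$ put $\cs(\xi;z)=\sum_{n\ge0}c_n(\xi)z^{\rk\xi-n}$. Write $\chi=R\pi_*$ and, for even $e$,
\[
\Ocal(e)=\omega_\pi^{-e/2},\qquad W_e=\chi(\Ocal(e)),\qquad Y_j=\chi(E_j)+\chi(E_j(-2)).
\]
Let $\pi_i\colon\Ccal^{(i)}\to B$ be the space of effective divisors $D$ of degree $i$ on the fibers. For a virtual bundle $\xi$ on $\Ccal$, let $\xi^{[i]}$ be the virtual bundle on $\Ccal^{(i)}$ with fibers $H^0(\xi|_D)$. For even $i$ we have $\Ccal^{(i)}=\Pro(W_i)$, with hyperplane class $H$. Call a pair $(i,\gamma)$ \emph{admissible} in the following three cases:
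\begin{itemize}
\item $i=1$ and $\gamma\in A^*(\Ccal)$ (over $\Bcal$, this ring is $R$);
\item $i=2$ and $\gamma\in\{1,H,H^2\}$;
\item $i\ge3$ is a prime power and $\gamma=1$.
\end{itemize}
Rational functions are expanded in descending powers of $z$, and then of $x$.

\begin{maintheorem}[generating function form]
Over any field, $A^*(\Mcal_0(\Fl,\mathbf d))$ is the quotient of $\BB$ by the ideal generated by:
\begin{enumerate}[\rm(i)]
\item the coefficients of the negative powers of $z$ in
\[
\Rcal^\gamma_{j,i}(z)=\pi_{i*}\Big(\gamma\cdot\cs\big((E_j-E_{j-1})^{[i]};z\big)\Big),
\]
for $1\le j\le s+1$ and $(i,\gamma)$ admissible;
\item the coefficients of $x^{-a}z^{-b}$, with $a,b\ge1$, in
\[
\Qcal_{h,j,e}(x,z)=\frac{\cs(\chi(E_j(e));x)}{\cs(\chi(E_h(e));x)}\cdot\frac{\cs(Y_h;z)}{\cs(W_e+W_{e+2};z-x)},
\]
for $1\le h<j\le s+1$ and $e$ even with $0\le e\le d_h$.
\end{enumerate}
If $\Fl$ is a Grassmannian $(s=1)$, it suffices to take $i\le\max(2,d_1)$ in {\rm(i)} and, in place of {\rm(ii)}, the coefficients of the negative powers of $z$ in $z^N\cs(Y_1;z)/v_1(z)$. In both statements, the second family can be omitted when some $d_j$ is odd.
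\end{maintheorem}

Informally, the first family says that the kernels of the maps $E_j\to E_{j-1}$ are vector bundles, and so have bundles of sections along every divisor. The second family is a correction needed because a genus zero curve need not have a rational point.

All of these series can be written in the variables of $\BB$. Put $v_0=p_0=p_{s+1}=1$, $v_{s+1}=z^N$, and
\[
f_j=\frac{v_j\,p_{j-1}}{v_{j-1}\,p_j},\qquad c_2=-t^2,\qquad \wp(z)=z^4+c_2z^2+c_3z.
\]
If $d_j=2n$, define $a_{j,\nu},b_{j,\nu}\in R$, with $a_{j,0}=1$ and $b_{j,0}=0$, and a polynomial $u_j$ by
\begin{equation}\label{eq:ab}
p_j(z)=\sum_{\nu=0}^n(a_{j,\nu}-b_{j,\nu}z)(z^2-tz)^{n-\nu},\qquad u_j(w)=\sum_{\nu=0}^na_{j,\nu}\,\sigma(a_{j,\nu})\,w^{n-\nu}.
\end{equation}

\begin{maintheorem}[closed form]
We have $\Rcal^\gamma_{j,1}=\partial(\gamma f_j)$ and
\begin{align*}
\Rcal^1_{j,i}&=\sum_{a+b=i}\frac{(-1)^b}{a!\,b!\,t^i}\prod_{\nu=0}^{a-1}f_j(z-\nu t)\prod_{\nu=0}^{b-1}(\sigma f_j)(z+\nu t)&&(i\text{ odd}),\\
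\Rcal^{H^b}_{j,i}&=[x^{-b-1}]\ \frac{v_j(z)\,\cs(\chi(E_{j-1}(-i));z-x)}{v_{j-1}(z)\,\cs(\chi(E_j(-i));z-x)\,\cs(W_i;x)}&&(i\text{ even}),
\end{align*}
where the coefficients of the first sum lie in $\partial R\subset\BB$. The sequences $W_e$ and $\chi(E_j(e))$ satisfy $\xi_{e+2}+\xi_{e-2}=(W_2-1)\xi_e$, with $(\xi_0,\xi_{-2})=(1,-1)$ and $(V_j,Y_j-V_j)$ respectively. Their Chern classes are therefore determined by $\cs(W_2;z)=\wp(z)/z$, $\cs(V_j;z)=v_j(z)$ and
\begin{equation}\label{eq:Y}
\cs(Y_j;z)=p_j(z)p_j(z+t)+\big(u_j(\wp(z))-u_j(z^4+c_2z^2)\big).
\end{equation}
If some entry of $\mathbf d$ is odd, then $c_3=0$ and the last bracket is omitted.
\end{maintheorem}

For $\Pro^r$ and even $d$, the same argument gives a presentation in the three variables of \cite{CF26}. For $d=2$ this recovers the theorem of that paper, shows that one of its relations is redundant, and extends it to characteristic $2$ (Section \ref{sec:proj}).

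We follow the general plan of \cite{CF23,CF26}: realize the stack as an open subset of a simple ambient stack, and push forward the Chow groups of an envelope of the complement. Two difficulties arise. When all degrees are even, $\Bcal$ is the classifying stack of a group that is not special. We compute its Chow ring by treating separately the classes pushed forward from the universal curve and the quotient by those classes. The outcome is in the spirit of Vistoli's description of $A^*(B\PGL_p)$ \cite{Vis07}. Next, for $s>1$ the equations of a flag over $\Bcal$ are not linear. We instead build the flag from its graded pieces, and then remove the locus where the total bundle is not trivial. This last step produces the series $\Qcal$.

Several ingredients come from earlier work. The resolution $P_j\to\pi^*V_j$ is due to Str\o mme \cite{Str}; see also \cite{BV}. Chow rings of the Quot schemes compactifying parameterized maps to Grassmannians are described in \cite{Str,BCS}. With rational coefficients, Pandharipande \cite{PanA} computed $A^*(\Mcal_0(\Pro^r,d))$, and Oprea \cite{Opr} proved generation by tautological classes for maps to flag varieties. Larson \cite{Lar} described the integral Chow ring of the stack of vector bundles on $\Pro^1$-bundles as a subring of the rational one. The incidence variety she uses to obtain rational relations is the case $i=1$ of Section \ref{sec:div}. The use of addition maps to reduce to prime powers is taken from \cite{CF23}. Presenting a ring by the vanishing of Chern classes above the rank is the idea behind Mumford's relations; see \cite{Fra} for a version for quiver moduli. We do not claim that our presentation is minimal, and we do not treat homogeneous spaces of other types.

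Section \ref{sec:prelim} collects the tools, and Section \ref{sec:stack} describes the stack. The two forms of Theorem 1 are proved in Sections \ref{sec:comp} and \ref{sec:closed}. Section \ref{sec:ex} contains examples.

\section{Preliminaries}\label{sec:prelim}

Our stacks are quotients of quasi-projective schemes by linearized actions of linear algebraic groups, and Chow groups are those of \cite{EG}. Projective bundles parameterize lines. A \emph{point} is a point with values in any field extension $\kappa$ of $\Bbbk$, and a \emph{lift} of a point is required to be defined over the same $\kappa$.

For a virtual bundle $\xi$, let $\langle\xi\rangle$ be the ideal generated by the $c_n(\xi)$ with $n>\rk\xi$. These are the coefficients of the negative powers of $z$ in $\cs(\xi;z)$. Note that $\langle\xi^\vee\rangle=\langle\xi\rangle$.

\subsection{Bundles on conics}
A \emph{conic} $\pi\colon\Ccal\to B$ is a smooth proper family of geometrically connected genus zero curves; we write $\omega=\omega_\pi$. A point of $B$ is \emph{split} if its fiber has a rational point, or equivalently a line bundle of odd degree. Global generation of a bundle on $\Ccal$ is always meant fiberwise, and the \emph{type} of a bundle is its splitting type on geometric fibers.

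Let $J$ be the kernel of $\pi^*W_2\to\Ocal(2)$. It has type $\Ocal(-1)^2$. Filtering vector fields by their order of vanishing at a point gives
\begin{equation}\label{eq:J}
J=1+\omega,\qquad \pi^*W_2=\omega^{-1}+1+\omega\qquad\text{in }K_0(\Ccal).
\end{equation}
Serre duality reads $\chi(\xi^\vee\otimes\omega)=-\chi(\xi)^\vee$. The classes $W_e$ come from representations of $\PGL_2$, so they are self-dual in $K$-theory.

For $\xi\in K_0(\Ccal)$ set
\[
V(\xi)=\chi(\xi),\qquad P(\xi)=\pi^*\chi(\xi)-\xi,\qquad Y(\xi)=\chi(\xi\otimes J).
\]
Thus $Y_j=Y(E_j)$. Suppose that $\xi=\pi^*V-P$ with $P$ of type $\Ocal(-1)^d$. Then $V(\xi)=V$ and $P(\xi)=P$. Since $J+J^\vee$ is pulled back from $B$ and $\chi(P)=\chi(J)=0$, the class $Y(\xi)$ is that of the rank $2d$ bundle $\pi_*\sHom(J,P)$.

\subsection{Envelopes and kernels}
For a proper representable map $Z\to X$, write $\im(Z)$ for the image of $A_*(Z)$ in $A_*(X)$.

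\begin{lemma}\label{lem:lift}
Let $Z,Z_1,\dots,Z_n$ be proper and representable over $X$. If every point of $X$ that lifts to $Z$ lifts to some $Z_i$, then $\im(Z)\subset\sum\im(Z_i)$.
\end{lemma}
\begin{proof}
The map $\bigsqcup Z\times_XZ_i\to Z$ is proper and surjective on points over every field. It is therefore an envelope on each finite dimensional approximation, and so is surjective on Chow groups \cite[Lemma 18.3]{Ful}.
\end{proof}

Let $A\to A'$ be a map of vector bundles on $X$. The lines in its kernel form a closed substack $Z\subset\Pro(A)$, the zero locus of a section of $A'(1)$. Let $q\colon Z\to X$ be the projection and $\zeta$ the hyperplane class. Let $q^!$ be flat pullback to $\Pro(A)$ followed by the localized top Chern class of this section \cite[\S14.1]{Ful}. That top Chern class is $\cs(A';\zeta)$, so
\begin{equation}\label{eq:push}
q_*(\zeta^{a-1}\cap q^!\alpha)=[x^{-a}]\,\cs(A'-A;x)\cap\alpha\qquad(a\ge1,\ \alpha\in A_*(X)).
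\end{equation}
If $G$ is a vector bundle on a conic over $X$, then $R\pi_*G$ is represented, compatibly with base change, by a two-term complex of bundles $A\to A'$. In this case we write $\Pro H^0(G)$ for $Z$, and $A'-A=-\chi(G)$.

Now let $X$ be smooth, and let $Z\to X$ result from applying this construction once, or twice in succession. Applying the maps $q^!$ to $[X]$ gives a class $[Z]^{\rm vir}$. Call an open substack $Z^\circ\subset Z$ \emph{good} if it is smooth of the same dimension as $[Z]^{\rm vir}$, and $A^*(Z^\circ)$ is generated by the hyperplane classes as an $A^*(X)$-algebra. We allow $Z^\circ$ to be empty.

\begin{lemma}\label{lem:good}
If $Z^\circ$ is good, the ideal $\im(Z)$ is generated by $\im(Z\smallsetminus Z^\circ)$ and the pushforwards of the products of $[Z]^{\rm vir}$ with monomials in the hyperplane classes. In the one-step case these pushforwards generate $\langle A'-A\rangle$.
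\end{lemma}
\begin{proof}
Locally, $Z^\circ$ is cut out of a smooth space by as many equations as its codimension. They form a regular sequence, so $[Z]^{\rm vir}$ restricts to $[Z^\circ]$. Now use excision and \eqref{eq:push}.
\end{proof}

\section{A presentation of the stack $\Mcal_0(\Fl,\mathbf d)$}\label{sec:stack}

For any integer tuples $\mathbf k,\mathbf d$ with $d_j\ge0$ and $d_j+k_j\ge0$, let $\Bcal(\mathbf k,\mathbf d)$ be the stack of conics with bundles $V_j$ of rank $d_j+k_j$ on the base and bundles $P_j$ of type $\Ocal(-1)^{d_j}$ on the conic. It is the classifying stack of the reductive group
\[
\Big(\GL_2\times\prod\GL_{d_j}\Big)\big/\G_m\ \times\ \prod\GL_{d_j+k_j}.
\]

A globally generated bundle $E$ of rank $k$ and degree $d$ has the functorial resolution
\begin{equation}\label{eq:res}
0\to P(E)\to\pi^*\pi_*E\to E\to0.
\end{equation}
The kernel has no cohomology on fibers, so it has type $\Ocal(-1)^d$. Conversely, a subbundle $P\subset\pi^*V$ of type $\Ocal(-1)^d$ is the resolution \eqref{eq:res} of its cokernel. The resolution commutes with base change, and it is exact on short exact sequences of globally generated bundles. In particular we have the following form of Str\o mme's description.

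\begin{propos}\label{prop:gr}
For $s=1$, the stack $\Mcal_0(\Fl,d_1)$ is the open substack of the vector bundle $\pi_*\sHom(P_1\oplus\Ocal^N,\pi^*V_1)$ over $\Bcal$ on which both $\pi^*V_1^\vee\to P_1^\vee$ and $P_1\oplus\Ocal^N\to\pi^*V_1$ are surjective.\qed
\end{propos}

For general $s$, put $k_0=d_0=d_{s+1}=0$ and $k_{s+1}=N$. Fix an even integer $m\ge\max d_j$, and let $\Bcal'=\Bcal(\mathbf k',\mathbf d')$, where
\[
k'_j=k_j-k_{j-1},\qquad d'_j=mk'_j-d_j+d_{j-1}\qquad(1\le j\le s+1).
\]
Filter the sums $V'=\bigoplus V'_j$ and $P'=\bigoplus P'_j$ of its universal bundles by the partial sums. In the vector bundle over $\Bcal'$ of filtered maps $\phi\colon P'\to\pi^*V'$, let $X$ be the open substack where every diagonal block $P'_j\to\pi^*V'_j$ is the inclusion of a subbundle.

On the conic over $X$, the bundle $S=\operatorname{coker}(\phi)(-m)$ has a flag of subbundles $0=S_0\subset S_1\subset\dots\subset S_{s+1}=S$. Put $E_j=S_j^\vee$; it has rank $k_j$ and degree $d_j$. Let $X_j\subset X$ be the open substack where $E_j$ is globally generated, that is, where $\Hom(\Ocal(1),S_j)=0$ on geometric fibers. Then
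\[
X=X_0\supset X_1\supset\dots\supset X_{s+1}.
\]

\begin{propos}\label{prop:fl}
The frame bundle of $\pi_*E_{s+1}$ over $X_{s+1}$ is a tower of affine bundles over $\Mcal_0(\Fl,\mathbf d)$. Hence $A^*(\Mcal_0(\Fl,\mathbf d))$ is the quotient of $A^*(X_{s+1})$ by the classes $c_n(V(E_{s+1}))$, $n>0$.
\end{propos}
\begin{proof}
Over $X_{s+1}$ the bundle $E_{s+1}$ is globally generated of degree zero, so a frame of $\pi_*E_{s+1}$ trivializes it. This defines the map to $\Mcal_0(\Fl,\mathbf d)$.

Conversely, for a family of maps to $\Fl$, the summands of $E_j$ on geometric fibers have degrees between $0$ and $d_j$. So $S_j(m)$ and $(S_j/S_{j-1})(m)$ are globally generated, and the resolution \eqref{eq:res} of $S(m)$ is filtered, with graded pieces the resolutions of the $(S_j/S_{j-1})(m)$. A lift to the frame bundle is a choice of splittings of the filtrations on the two terms of this resolution. These choices form a tower of affine bundles.
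\end{proof}

\section{Computation of the presentation}\label{sec:comp}

\subsection{The Chow ring of the ambient}
For a conic over a smooth stack $B$, consider the ring
\[
\bar A(B)=A^*(B)/\pi_*A^*(\Ccal).
\]
It satisfies homotopy invariance and excision. By Lemma \ref{lem:lift}, it is unchanged by removing a closed substack all of whose points are split.

Let $c_i=c_i(W_2)$. In characteristic different from $2$ we have $A^*(B\PGL_2)=\Z[c_2,c_3]/(2c_3)$ \cite{PanB,DL}. In characteristic $2$ we have $c_3=0$ and $A^*(B\PGL_2)=\Z[c_2]$ (compare \cite{Kar}). Indeed, as in \cite{DL}, $\PGL_2$ is the stabilizer of the equation of a smooth conic for the action of $\GL_3$ on ternary quadratic forms twisted by the determinant. So $\GL_3/\PGL_2$ is open in $\mathbb A^6$, and $c_1,c_2,c_3$ generate. Now $c_1=0$ because $\PGL_2$ has no characters, and $c_3=0$ because in characteristic $2$ the trace maps $W_2=\mathfrak{gl}_2/\Bbbk$ onto the trivial representation. Finally $c_2$ restricts to $-t^2$ on the maximal torus.

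In every characteristic the universal conic over $B\PGL_2$ has Chow ring $\Z[t]$, with $t^2=-\pi^*c_2$ and $\pi_*t=2$. Hence $\Lambda:=\bar A(B\PGL_2)$ is $\F_2[c_2,c_3]$, or $\F_2[c_2]$ in characteristic $2$.

In the next statement $\Bcal$ is any $\Bcal(\mathbf k,\mathbf d)$, and $R$, $\BB$ are defined as in the introduction.

\begin{propos}\label{prop:amb}
We have $A^*(\Ccal)=R$ and $A^*(\Bcal)=\BB$. The pullback $\pi^*$ is the map onto $R^\sigma$ that sets $c_3=0$, and $\pi_*=\partial$. If some $d_j$ is odd, then $\bar A(\Bcal)=0$. Otherwise $\bar A(\Bcal)$ is the polynomial ring over $\Lambda$ on the non-leading coefficients of the $v_j$ and $u_j$, and in this ring $\cs(Y_j;z)=u_j(\wp(z))$.
\end{propos}

\begin{proof}
\emph{Step 1: reduction to $\bar A$.} On a conic with a section $p$, the bundle $P_j(p)$ is pulled back from the base. So $\Ccal$ is the classifying stack of $(\G_a\rtimes\G_m)\times\prod\GL_{d_j}\times\prod\GL_{d_j+k_j}$, and $A^*(\Ccal)=R$. Choosing a second section $q$ disjoint from $p$ is an $\mathbb A^1$-bundle and does not change the Chow ring. The tangent weights at $p$ and $q$ are $t$ and $-t$, and a Chern root $y$ of $P_j|_p$ corresponds to the root $y+t$ of $P_j|_q$. Localization gives $\pi^*\pi_*=\partial$. As $\pi_*\pi^*=0$, the image of $\pi^*$ lies in $\ker\partial=R^\sigma$.

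We claim that $\bar A(\Bcal)\cong(R^\sigma/\partial R)[c_3]$, with $c_3$ omitted in characteristic $2$, in such a way that $\pi^*$ induces $c_3\mapsto0$. Granting this, $\pi^*$ maps onto $R^\sigma$. If $\partial f=0$, then $f$ is a pullback, and so $\pi_*f=0$. Thus $\pi^*$ maps $\pi_*R$ isomorphically onto $\partial R$, and
\[
A^*(\Bcal)=R^\sigma\times_{R^\sigma/\partial R}\bar A(\Bcal)=\BB.
\]
If some $d_j$ is odd, both sides of the claim vanish, since $\pi_*t=2$ and $\pi_*c_1(P_j)=-d_j$. From now on all $d_j$ are even.

\emph{Step 2: the ring $\bar A(\Bcal)$.} Suppose $d_j>0$. The complement of the zero section of $Y_j=\pi_*\sHom(J,P_j)$ has $\bar A$ equal to $\bar A(\Bcal)/(c_{2d_j}(Y_j))$. On a geometric fiber, a map $J\to P_j$ is a constant matrix. If it has rank one, its kernel is a line bundle of degree $-1$. So the rank one locus consists of split points, and we may remove it. Over what remains, the retractions $P_j\to J$ form an affine bundle. Its total space is the stack $\Bcal$ with the rank of $P_j$ lowered by two and all other ranks unchanged. By induction, the Hilbert function of $\bar A(\Bcal)$ is at most that of a polynomial ring over $\Lambda$ on the Chern classes of the $V_j$ and, for each $j$, on variables of degrees $4,8,\dots,2d_j$.

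Now pull back to $B\PGL_2\times\prod B\GL_{d_j+k_j}\times\prod B\G_m^{d_j/2}$ by setting $P_j=\bigoplus_\alpha J\otimes\ell_{j,\alpha}$, with $\ell_{j,\alpha}$ the universal line bundles. There $\bar A$ is the polynomial ring over $\Lambda$ on the Chern classes of the $V_j$ and on $y_{j,\alpha}=c_1(\ell_{j,\alpha})$. We have $\pi_*\sHom(J,J)=1+W_2$ by \eqref{eq:J}, and $\wp$ is additive modulo $2$. So $\cs(Y_j;z)$ pulls back to
\[
\prod_\alpha\wp(z+y_{j,\alpha})=\prod_\alpha\big(\wp(z)+\wp(y_{j,\alpha})\big).
\]
The image of $\bar A(\Bcal)$ thus contains, for each $j$, the elementary symmetric functions of the $\wp(y_{j,\alpha})$. Together with the Chern classes of the $V_j$, they generate a polynomial ring over $\Lambda$ which attains the bound above. Hence $\bar A(\Bcal)$ is this polynomial ring. In other words, $\cs(Y_j;z)=\bar u_j(\wp(z))$ for monic polynomials $\bar u_j$, and $\bar A(\Bcal)$ is freely generated over $\Lambda$ by the non-leading coefficients of the $v_j$ and $\bar u_j$.

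\emph{Step 3: the ring $R^\sigma/\partial R$.} The elements $a_{j,\nu},b_{j,\nu}$ of \eqref{eq:ab}, $\nu\ge1$, can replace the coefficients of $p_j$ as polynomial generators of $R$. Comparing $\sigma p_j(z)$ with $p_j(z+t)$ shows that each pair $(a,b)=(a_{j,\nu},b_{j,\nu})$ satisfies $\sigma b=b$ and $\partial a=b$. We adjoin these pairs one at a time. Let $M$ be the ring obtained so far, and let $n=a\,\sigma(a)=a^2-tab$. We claim that
\[
M[a,b]^\sigma=M^\sigma[n]+\partial(M[a,b]).
\]
With $M'=M[b,n]$, we have a $\sigma$-stable decomposition $M[a,b]=M[n]\oplus(aM'\oplus bM')$. For $g,g'\in M'$,
\[
\partial(ga+g'b)=(\partial g)a+(\sigma g+\partial g')b.
\]
If this vanishes, then $g=-\partial g'$, and so $ga+g'b=\partial(\sigma(g')a)$. This proves the claim.

Since $2=\partial t$, the ring $R^\sigma/\partial R$ is generated over $\F_2$ by $t^2$, the coefficients of the $v_j$, and the $a_{j,\nu}\sigma(a_{j,\nu})$. The ideal $(2,b_{j,\nu})$ of $R$ contains $\partial R$, by the rule $\partial(fg)=\partial(f)g+\sigma(f)\partial(g)$. Modulo this ideal our generators become $t^2$, the coefficients of the $v_j$, and the $a_{j,\nu}^2$. These are algebraically independent. So $R^\sigma/\partial R$ is a polynomial ring on these generators, and it embeds in $R/(2,b_{j,\nu})$. In the latter ring
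\[
\pi^*\cs(Y_j;z)=\cs(J^\vee\otimes P_j;z)=p_j(z)p_j(z+t)=\sum_\nu a_{j,\nu}^2(z^4+t^2z^2)^{d_j/2-\nu}.
\]
Therefore $\pi^*$ sends $\bar u_j$ to the class of $u_j$. It also sends $c_2$ to $-t^2$, $c_3$ to $0$ and $v_j$ to $v_j$. This proves the claim of Step 1.
\end{proof}

\subsection{The components of the envelope given by divisors}\label{sec:div}
Let $\Ccal\to B$ be a conic over a smooth stack. For $0<a<i$, let $\mu_a\colon\Ccal^{(a)}\times_B\Ccal^{(i-a)}\to\Ccal^{(i)}$ be the addition map.

\begin{lemma}\label{lem:adm}
Modulo the images of the maps $\mu_{a*}$, the $A^*(B)$-module $A^*(\Ccal^{(i)})$ is generated by the classes $\gamma$ with $(i,\gamma)$ admissible.
\end{lemma}
\begin{proof}
This is clear for $i\le2$. Let $i\ge3$, and let $\Gamma$ be the quotient ring. The map $\mu_a$ is finite and flat of degree $\binom ia$, so $\Gamma$ is killed by all these binomial coefficients. Thus $\Gamma=0$ unless $i$ is a power of a prime, in which case that prime kills $\Gamma$.

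If $i$ is a power of $2$, then $\mu_{2*}$ sends the hyperplane class of $\Ccal^{(2)}$ to $(i-1)H$ plus a class from $B$. So in $\Gamma$ the class $H$ comes from $B$, and we are done.

If $i$ is odd, then $2$ is invertible in $\Gamma$. Any class $2\gamma$ is the pushforward of $t\gamma$ from $\Ccal\times_B\Ccal^{(i)}$. In this space the complement of the universal divisor $\Ccal\times_B\Ccal^{(i-1)}$ is an affine bundle over $\Ccal$. So $t\gamma$ is the sum of a class from $\Ccal$ and a class supported on that divisor. These push forward to a class from $B$ and a class in the image of $\mu_{1*}$.
\end{proof}

For $K\in K_0(\Ccal)$ and $n\le\infty$, let $I_n(K)\subset A^*(B)$ be the ideal generated by the classes $\pi_{i*}(\gamma\,c_b(K^{[i]}))$ with $(i,\gamma)$ admissible, $i\le n$ and $b>i\rk K$. It is zero if $K$ is a vector bundle.

\begin{propos}\label{prop:key}
Let $F,G$ be vector bundles on $\Ccal$ satisfying one of the following conditions:
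\begin{enumerate}[\rm(a)]
\item for some $g$, the type of $F$ is a sum of copies of $\Ocal(g)$, and the type of $G$ is a sum of line bundles of degree $>g$;
\item the type of $F$ is a sum of copies of $\Ocal$ and $\Ocal(-1)$, and $G=\pi^*V$.
\end{enumerate}
Let $\Hcal$ be the total space of $\pi_*\sHom(F,G)$, and $\Hcal^\circ$ the open substack of surjective maps. Let $n\ge2$ be such that, at every point of $\Hcal$ where the cokernel is a torsion sheaf, its length is at most $n$. Then $A^*(\Hcal^\circ)$ is the quotient of $A^*(B)$ by $I_n(F-G)$ in case {\rm(a)}, and by $I_n(F-G)+\langle\chi(F^\vee-G^\vee)\rangle$ in case {\rm(b)}. The last summand can be omitted if all points of $B$ are split.
\end{propos}

\begin{proof}
Put $K=F-G$ and identify $A^*(\Hcal)$ with $A^*(B)$. At a point $\phi$ of $\Hcal$, write $Q$ for the cokernel.

\emph{The envelope.} Let $\Dcal\to\Ccal^{(i)}$ be the universal divisor, and $\Ncal$ its relative dualizing sheaf, a line bundle on $\Dcal$. At a point $D$ we have $\Ncal_D\cong\Ocal_D$. The bundle $A=(G^{[i]})^\vee$ has fibers $\Hom(G,\Ncal_D)$, and similarly for $A'=(F^{[i]})^\vee$. Composition with $\phi$ is a map $A\to A'$ on $\Hcal\times_B\Ccal^{(i)}$. Let
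\[
Z_i=\{(\phi,D,[\lambda]) : 0\ne\lambda\colon G\to\Ncal_D,\ \lambda\phi=0\}
\]
be the space of lines in its kernel. A point $\phi$ lifts to $Z_i$ exactly when $\Hom(Q,\Ocal_D)\ne0$ for some $D$ of degree $i$. If $Q$ has positive rank, then $\phi$ lifts to $Z_2$, using any anticanonical divisor. If $Q\neq0$ is torsion, then $\phi$ lifts to some $Z_i$ with $i\le n$, using a closed point of its support. By Lemma \ref{lem:lift}, the kernel of $A^*(B)\to A^*(\Hcal^\circ)$ is $\sum_{1\le i\le n}\im(Z_i)$.

In case (b), let $Z_0$ parameterize $\phi$ and a line of functionals $\mu\in V^\vee$ with $\mu\phi=0$. It is a vector bundle over $\Pro(V^\vee)$ of the expected rank, and it maps to $\Hcal\smallsetminus\Hcal^\circ$. By Lemma \ref{lem:good}, $\im(Z_0)=\langle\chi(F^\vee-G^\vee)\rangle$. If all points are split, then $\im(Z_0)\subset\im(Z_1)$ by Lemma \ref{lem:lift}. In case (a), put $Z_0=\emptyset$.

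\emph{The good loci.} Consider the open substack of $\Pro(A)$ where composition with $\lambda$ maps $\Hom(F,G)$ onto $\Hom(F,\Ncal_D)$. Its preimage $Z_i^\circ\subset Z_i$ is a vector bundle over it of the expected rank, so $Z_i^\circ$ is good. As $\sHom(F,G)$ is globally generated, $Z_1^\circ=Z_1$ and $\im(Z_1)=I_1(K)$.

We claim that if $(\phi,D,[\lambda])$ is a point of $Z_i\smallsetminus Z_i^\circ$, then $\phi$ lifts to some $Z_a$ with $0\le a<i$. If $\lambda$ is not surjective, its image is isomorphic to $\Ocal_{D'}$ with $0<\deg D'<i$, and the claim holds. So let $\lambda$ be surjective. Since $\Ext^1(F,F)=0$, also $\Ext^1(F,\phi(F))=0$, and so $\Hom(F,G)\to\Hom(F,Q)$ is onto. If $Q$ were torsion, then $\Hom(F,Q)\to\Hom(F,\Ocal_D)$ would be onto as well, and the point would lie in $Z_i^\circ$. Hence $Q$ has positive rank and $\phi$ lifts to $Z_2$. This proves the claim for $i\ge3$.

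Let $i=2$. In case (a) we have $H^1(F^\vee\otimes G(-D))=0$, so the point lies in $Z_2^\circ$, a contradiction. In case (b), suppose $V\to H^0(\Ocal_D)$ is onto. Then $H^1(\ker\lambda)=0$, and so $H^1(F^\vee\otimes\ker\lambda)=0$, giving the same contradiction. Thus $\lambda$ is the product of a functional $\mu\in V^\vee$ and a unit of $\Ocal_D$. Then $\mu\phi\in H^0(F^\vee(-D))=0$, so $\phi$ lifts to $Z_0$. The claim is proved.

\emph{Conclusion.} By Lemmas \ref{lem:lift} and \ref{lem:good}, $\im(Z_i)$ contains $\pi_{i*}\langle K^{[i]}\rangle$, and the two agree modulo $\sum_{a<i}\im(Z_a)$. Suppose that $\gamma$ is in the image of $\mu_{a*}$ and $b>i\rk K$. By \eqref{eq:push}, the class $\pi_{i*}(\gamma\,c_b(K^{[i]}))$ is pushed forward from the base change of $Z_i$ along $\mu_a$. A nonzero map $Q\to\Ocal_{D'+D''}$ yields a nonzero map to $\Ocal_{D'}$ or to $\Ocal_{D''}$. So this class lies in $\im(Z_a)+\im(Z_{i-a})$. Lemma \ref{lem:adm} and induction on $i$ give $\im(Z_i)\subset I_i(K)+\im(Z_0)$, which finishes the proof.
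\end{proof}

\begin{proof}[Proof of Theorem 1 for Grassmannians]
Here we prove the special form stated for $s=1$. By Proposition \ref{prop:gr}, we must remove two closed substacks from a vector bundle over $\Bcal$, and the ideal of relations is the sum of their images. Apply Proposition \ref{prop:key}(a) to $\pi^*V_1^\vee\to P_1^\vee$, and Proposition \ref{prop:key}(b) to $P_1\oplus\Ocal^N\to\pi^*V_1$. In both cases the kernel of a map has degree at most $0$, so a torsion cokernel has length at most $d_1$. Take $n=\max(2,d_1)$.

The second application gives $I_n(E_2-E_1)$ and $\langle\chi(\Ocal^N-E_1^\vee)\rangle$. By Serre duality the latter is $\langle\Ocal^N+Y_1-V_1\rangle$, as required.

The first application gives $I_n(E_1^\vee)$. However, the proof of Proposition \ref{prop:key} is unchanged if $\Ncal$ is replaced by $\Ocal_\Dcal$, except that $A'-A$ becomes $(F^\vee-G^\vee)^{[i]}$. So the same ideal is also equal to $I_n(E_1)$.
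\end{proof}

For general $s$, apply Proposition \ref{prop:key}(a) to each map $(\pi^*V'_j)^\vee(m)\to(P'_j)^\vee(m)$, for which $F-G=E_j-E_{j-1}$. We obtain
\begin{equation}\label{eq:X}
A^*(X)=A^*(\Bcal')\Big/\sum_{j=1}^{s+1}I_{n_j}(E_j-E_{j-1})\qquad\text{whenever }\max(2,d'_j)\le n_j\le\infty.
\end{equation}

\subsection{The components of the envelope given by positive subsheaves}
We now pass from $X_{j-1}$ to $X_j$. The following lemma supplies the good loci.

\begin{lemma}\label{lem:sub}
Let $T$ be a vector bundle on a conic over a smooth stack $B_1$, with a filtration by subbundles $0=T_0\subset\dots\subset T_{s+1}=T$ such that each $(\gr_aT)(m)$ is globally generated. Put $X'=X\times_{B\PGL_2}B_1$. Let $\mathcal F\to X'$ parameterize the filtered maps $T\to S$ for which every $\gr_aT\to\gr_aS$ is an injective map of sheaves on each fiber. Then $\mathcal F$ is smooth of dimension
\[
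\dim X'+\sum_{a\le b}\rk\chi\big(\sHom(\gr_bT,\gr_aS)\big),
\]
and the pullback $A^*(X')\to A^*(\mathcal F)$ is surjective.
\end{lemma}
\begin{proof}
Let $\phi_T\colon P_T\to\pi^*V_T$ be the filtered resolution \eqref{eq:res} of $T(m)$. A filtered map $T\to S$ is a pair of filtered maps $\iota_P\colon P_T\to P'$ and $\iota_V\colon V_T\to V'$ with
\begin{equation}\label{eq:comm}
\phi\,\iota_P=\iota_V\,\phi_T.
\end{equation}
On $\mathcal F$ the graded pieces of $\iota_V$, and hence those of $\iota_P$, are injective. On geometric fibers they are constant matrices, so $\iota_P$ has a filtered retraction there.

The pairs $(\iota_P,\iota_V)$ with injective graded pieces form an open substack of a vector bundle over $\Bcal'\times_{B\PGL_2}B_1$. Over this substack, $\phi\mapsto\phi\iota_P$ is a surjection onto the bundle of filtered maps $P_T\to\pi^*V'$. So the solutions $\phi$ of \eqref{eq:comm} form an affine bundle, in which $\mathcal F$ is open. This gives smoothness and surjectivity. The dimension follows by counting unknowns and equations, since $\chi(\sHom(\pi^*V,P))=0$ for $P$ of type $\Ocal(-1)^d$.
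\end{proof}

For $\xi\in K_0(\Ccal)$ consider the ideal
\[
\Gcal(\xi)=\pi_*\langle P(\xi)\rangle+\langle V(\xi)\rangle+\langle Y(\xi)\rangle .
\]
It is zero when $\xi$ is a globally generated bundle.

\begin{propos}\label{prop:jump}
The kernel of $A^*(X_{j-1})\to A^*(X_j)$ is generated by $\Gcal(E_j)$ and the coefficients of $x^{-a}z^{-b}$, $a,b\ge1$, in the series $\Qcal_{h,j,e}$ with $1\le h<j$ and $0\le e\le d_h$ even. If some entry of $\mathbf d$ is odd, the kernel is $\Gcal(E_j)$.
\end{propos}

\begin{proof}
We work over $X_{j-1}$. Thus on geometric fibers $S_{j-1}$ receives no nonzero map from a line bundle of positive degree.

\emph{The first three components.} Put
\[
Z_P=\Pro H^0(S_j\otimes\omega(p)),\qquad Z_V=\Pro H^0(S_j\otimes\omega),\qquad Z_Y=\Pro H^0(S_j\otimes J).
\]
The first is formed over the base $\Ccal$, with $p$ the tautological section. They parameterize, up to scalar, nonzero maps $T\to S_j$, where $T$ is $\omega^{-1}(-p)$, $\Ocal(2)$ and $J^\vee$ respectively. All three map to $X_{j-1}\smallsetminus X_j$. By Serre duality, their virtual bundles $A'-A$ are the duals of $P(E_j)$, $V(E_j)$ and $Y(E_j)$.

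In each of them, the open locus where $T\to S_j/S_{j-1}$ is injective is good. This is Lemma \ref{lem:sub} for $T\otimes\ell$ placed in step $j$ of the filtration, where $\ell$ is the universal line bundle on $B\G_m$. For $Z_P$ and $Z_V$ this locus is everything. Lemma \ref{lem:good} gives
\begin{equation}\label{eq:three}
\im(Z_P)+\im(Z_V)+\im(Z_Y)=\Gcal(E_j)+\im(Z_Y\smallsetminus Z_Y^\circ),
\end{equation}
with $\im(Z_P)$ and $\im(Z_V)$ contained in $\Gcal(E_j)$. Every point of $X_{j-1}\smallsetminus X_j$ lifts to $Z_Y$, so \eqref{eq:three} is the kernel we want. Every split point of $X_{j-1}\smallsetminus X_j$ lifts to $Z_P$. If some entry of $\mathbf d$ is odd, all points are split, and the last assertion follows.

\emph{The components $Z_{h,e}$.} Over $\Pro H^0((S_j/S_h)(-e-2))$ there is a universal map $\lambda\colon\Ocal(e+2)\otimes\ell_1\to S_j/S_h$, where $c_1(\ell_1)=-\zeta_1$. Pulling back $S_j$ along $\lambda$ gives an extension
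\[
0\to S_h\to\widetilde S\to\Ocal(e+2)\otimes\ell_1\to0.
\]
On each fiber $\widetilde S$ is a subsheaf of $S_j$. Put $Z_{h,e}=\Pro H^0(\widetilde S\otimes J)$, with universal map $\eta\colon T=J^\vee\otimes\ell_2\to\widetilde S$. It maps to $X_{j-1}\smallsetminus X_j$. The virtual bundles $A'-A$ of the two steps are
\[
\chi((E_j-E_h)(e))^\vee\qquad\text{and}\qquad Y(E_h)^\vee-(W_e+W_{e+2})\otimes\ell_1 .
\]
Applying \eqref{eq:push} twice, we find that $\zeta_1^{a-1}\zeta_2^{b-1}[Z_{h,e}]^{\rm vir}$ pushes forward to the coefficient of $x^{-a}z^{-b}$ in $\pm\Qcal_{h,j,e}(-x,-z)$.

Let $Z_{h,e}^\circ$ be the open locus where $T\to\Ocal(e+2)\otimes\ell_1$ is surjective and its kernel $T'$ maps nontrivially to $S_h/S_{h-1}$. Note that $\lambda$ is always nonzero modulo $S_{j-1}$, since $\eta$ cannot land in $S_{j-1}$. So $Z_{h,e}^\circ$ is the restriction to $X_{j-1}$ of a stack $\mathcal F$ as in Lemma \ref{lem:sub}. Here $B_1$ is the stack of surjections $J^\vee\otimes\ell_2\to\Ocal(e+2)\otimes\ell_1$, which is open in a vector bundle over $B\PGL_2\times B\G_m^2$, and $\gr_hT=T'$, $\gr_jT=T/T'$. The lemma applies because $\deg T'=-e\ge-m$. Write $\varepsilon(F,G)=\rk\chi(\sHom(F,G))$. The dimension of $Z_{h,e}^\circ$ relative to $X$ is then
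\begin{multline*}
\varepsilon(T,T/T')-2+\varepsilon(T',S_h)+\varepsilon(T/T',S_j)\\
=\big(\varepsilon(T/T',S_j/S_h)-1\big)+\big(\varepsilon(T,\widetilde S)-1\big),
\end{multline*}
which is the expected one. Hence $Z_{h,e}^\circ$ is good. So $\im(Z_{h,e})$ is generated by the stated coefficients of $\Qcal_{h,j,e}$ and by $\im(Z_{h,e}\smallsetminus Z_{h,e}^\circ)$.

\emph{The remaining points.} Consider a point of $X_{j-1}$ that lifts to neither $Z_P$ nor $Z_V$, together with a nonzero map $\eta\colon J^\vee\to S_j$ not in $Z_Y^\circ$. The point is not split, so every line bundle on its conic has even degree. If $\eta$ had rank one, its image would be a line bundle of positive even degree, and the point would lift to $Z_V$. So $\eta$ is injective. The saturated subsheaf $T'=\eta^{-1}(S_{j-1})$ is neither zero nor all of $J^\vee$. Hence $T'\cong\Ocal(-e')$ with $e'\ge0$ even. Let $h'$ be least with $\eta(T')\subset S_{h'}$, so that $1\le h'<j$.

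We claim that the point lifts to $Z_{h',e''}$, where $e''=\min(e',2\lfloor d_{h'}/2\rfloor)$. The map $\eta$ induces a nonzero map $\lambda\colon J^\vee/T'\cong\Ocal(e'+2)\to S_j/S_{h'}$. If $e''=e'$, then $(\lambda,\eta)$ is a lift. Otherwise, precompose $\lambda$ with a nonzero map from $\Ocal(e''+2)$. The resulting $\widetilde S$ has degree $e''+2-d_{h'}>0$, so $H^0(\widetilde S\otimes J)\ne0$ by Riemann--Roch. This proves the claim, and Lemma \ref{lem:lift} gives
\[
\im(Z_Y\smallsetminus Z_Y^\circ)\subset\Gcal(E_j)+\sum\im(Z_{h,e}).
\]

Finally, let $(\lambda,\eta)$ be a point of $Z_{h,e}$ whose image lifts to neither $Z_P$ nor $Z_V$. Since $\widetilde S\cap S_{j-1}=S_h$, the previous discussion applies to $\eta$, and $T'$ is the kernel of $J^\vee\to\Ocal(e+2)$. So $h'\le h$ and $e'\le e$, with equality in both exactly on $Z^\circ_{h,e}$. Therefore
\[
\im(Z_{h,e}\smallsetminus Z_{h,e}^\circ)\subset\Gcal(E_j)+\sum_{h'+e''<h+e}\im(Z_{h',e''}).
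\]
Induction on $h+e$ and \eqref{eq:three} complete the proof.
\end{proof}

\subsection{A presentation for $A^*(\Mcal_0(\Fl,\mathbf d))$}
We have now presented the Chow ring as a quotient of $A^*(\Bcal')$. It remains to replace $\Bcal'$, which depends on $m$, by $\Bcal$. We compare both with a ring of characteristic classes.

Let $\KK(\mathbf k,\mathbf d)$ be the following graded ring. An element of degree $n$ assigns a class in $A^n(B)$, compatibly with pullback, to each conic over a smooth quasi-projective variety $B$ equipped with classes $\xi_j\in K_0(\Ccal)$ of ranks $k_j$ and degrees $d_j$. By approximation, such rules can be evaluated over smooth stacks. The ideals $\Gcal(\xi)$ and $I_n(K)$ make sense in $\KK(\mathbf k,\mathbf d)$: as multipliers under $\pi_*$ we allow all such rules with values in $A^*(\Ccal)$. Every element of the ring $R$ of Proposition \ref{prop:amb} is the value of a rule of this kind. So a surjective evaluation on one of the stacks $\Bcal(\cdot,\cdot)$ below maps these ideals onto the ideals of the same name.

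\begin{lemma}\label{lem:char}
If all $k_j,d_j\ge0$, evaluation at $\xi_j=\pi^*V_j-P_j$ is a surjection $\KK(\mathbf k,\mathbf d)\to A^*(\Bcal(\mathbf k,\mathbf d))$ with kernel $\sum\Gcal(\xi_j)$. In particular it is an isomorphism in degrees less than $\min d_j$.
\end{lemma}
\begin{proof}
Let $\Bcal_n$ be obtained from $\Bcal_0=\Bcal(\mathbf k,\mathbf d)$ by raising the rank of each $V_j$ by $n$ and that of each $P_j$ by $2n$. Equip it with the classes $\xi_j=\pi^*V_j-P_j-n(\Ocal-J)$. Adding $\Ocal$ to each $V_j$ and $J$ to each $P_j$ defines maps $\Bcal_n\to\Bcal_{n+1}$ compatible with the $\xi_j$.

We first show that $A^*(\Bcal_n)\to A^*(\Bcal_0)$ is onto with kernel $\sum\Gcal(\xi_j)$. Let $R_n$ be the Chow ring of the conic over $\Bcal_n$. By Proposition \ref{prop:amb} and a triangular change of variables, $R_n$ is a polynomial ring on $t$ and on the $c_a(V(\xi_j))$ and $c_a(P(\xi_j))$, for $a$ up to the ranks of $V_j$ and $P_j$ respectively. So $R_n\to R_0$ is onto, with kernel generated by the $\langle V(\xi_j)\rangle$ and $\langle P(\xi_j)\rangle$. If some $d_j$ is odd, all $\bar A(\Bcal_n)$ vanish. Otherwise $\cs(Y(\xi_j);z)=u_j(\wp)/\wp^n$ in $\bar A(\Bcal_n)$. So this ring is polynomial over $\Lambda$ on the same $c_a(V(\xi_j))$ and on the $c_{4a}(Y(\xi_j))$ with $a\le d_j/2+n$. In either case $\bar A(\Bcal_n)\to\bar A(\Bcal_0)$ is onto, with kernel generated by the $\langle V(\xi_j)\rangle$ and $\langle Y(\xi_j)\rangle$.

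Surjectivity follows, and the kernel clearly contains $\sum\Gcal(\xi_j)$. Modulo this ideal, any element of the kernel has the form $\pi_*f$. The image of $f$ in $R_0$ is killed by $\partial$, so it is a pullback from $\Bcal_0$. After subtracting from $f$ a pullback from $\Bcal_n$, we may assume that $f$ maps to zero in $R_0$. Then $\pi_*f\in\sum\Gcal(\xi_j)$, as required.

The same argument for $\Bcal_n\to\Bcal_{n+1}$ shows that the system $A^*(\Bcal_n)$ is eventually constant in each degree. It remains to identify its limit with $\KK(\mathbf k,\mathbf d)$. We use three known results.
\begin{itemize}
\item For reductive $G$, the ring $A^*(BG)$ is the ring of characteristic classes of $G$-torsors over smooth quasi-projective varieties \cite[Theorem 1.3]{Tot}.
\item Every quasi-projective variety carries an affine bundle whose total space is affine \cite[Lemme 1.5]{Jou}. So it is equivalent to define our rules for affine $B$ only.
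\item For a conic, $K_0(\Ccal)=K_0(B)\oplus K_0(\mathcal A)$, where $\mathcal A$ is the Azumaya algebra of endomorphisms of $J$ \cite[\S8, Theorem 4.1]{Qui}. The two summands are embedded by $\pi^*$ and by tensoring with $J$ over $\mathcal A$.
\end{itemize}
For affine $B$, finitely generated projective $\mathcal A$-modules correspond to bundles of type $\Ocal(-1)^d$, and $\mathcal A$ corresponds to $J$. Hence every tuple $(\xi_j)$ over $B$ is pulled back from some $\Bcal_n$, and any two choices become isomorphic after increasing $n$. So a compatible sequence of classes on the $\Bcal_n$ is the same thing as an element of $\KK(\mathbf k,\mathbf d)$.
\end{proof}

\begin{proof}[Proof of Theorem 1, generating function form]
Let $\KK$ be the ring of characteristic classes of tuples $(E_1,\dots,E_{s+1})$ of virtual bundles with ranks $k_j$ and degrees $d_j$. Let $\mathbb I\subset\KK$ be generated by the ideals $I_\infty(E_j-E_{j-1})$ and $\Gcal(E_j)$, the coefficients in (ii), and the classes $c_n(V(E_{s+1}))$ with $n>0$.

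The substitution $\xi_j=(E_j-E_{j-1})^\vee(m)$ is invertible, so it identifies $\KK$ with $\KK(\mathbf k',\mathbf d')$. By Lemma \ref{lem:char}, the map $\KK\to A^*(\Bcal')$ is onto, and it is an isomorphism in degrees less than $\min d'_j$. By \eqref{eq:X} and Propositions \ref{prop:jump} and \ref{prop:fl}, $A^*(\Mcal_0(\Fl,\mathbf d))$ is the quotient of $A^*(\Bcal')$ by the image of $\mathbb I$. The composite map from $\KK$ is evaluation on the universal quotients, so it does not depend on $m$. Letting $m$ grow gives
\[
A^*(\Mcal_0(\Fl,\mathbf d))=\KK/\mathbb I.
\]

Now apply Lemma \ref{lem:char} to the tuple $(E_j)$ itself. It gives $\KK/\sum\Gcal(E_j)=A^*(\Bcal\times B\GL_N)$. Killing the Chern classes of $V(E_{s+1})$ leaves $A^*(\Bcal)=\BB$, with $E_{s+1}=\Ocal^N$. The remaining generators of $\mathbb I$ give the families (i) and (ii). If some $d_j$ is odd, Proposition \ref{prop:jump} allows us to leave out (ii) throughout.
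\end{proof}

\begin{rmk}
The proof also gives an explicit finite list of relations for $s>1$. Keeping $m$ fixed, one may restrict (i) to $i\le\max(2,d'_j)$, provided one adds the ideals $\Gcal((E_j-E_{j-1})^\vee(m))$. For every $s$, each series is a rational function with monic denominator. Its coefficients therefore satisfy linear recursions, and finitely many of them suffice. Finally, the multipliers in $R$ may be taken to be the square-free monomials in $t$ and the coefficients of the $p_j$. These span $R$ over $R^\sigma$, because $y^2=(y+\sigma y)y-y\,\sigma(y)$.
\end{rmk}

\section{Proof of the closed form of Theorem 1}\label{sec:closed}

The formula for $i=1$ follows from $\pi_*=\partial$ and $\cs(E_j-E_{j-1};z)=f_j(z)$.

Let $i$ be odd. A point that lifts to $\Ccal^{(i)}$ is split. By Lemma \ref{lem:lift}, the image of $\pi_{i*}$ lies in $\pi_*R=\partial R$, on which $\pi^*$ is injective. So we may compute in the polynomial ring $R$, over a base with two disjoint sections $p,q$ as in Step 1 of Proposition \ref{prop:amb}. There $\Ccal^{(i)}$ is the projectivization of a sum of line bundles, with fixed sections $ap+bq$ for $a+b=i$. The tangent weights at $ap+bq$ are $t,2t,\dots,at$ and $-t,-2t,\dots,-bt$. At this section, $K^{[i]}$ restricts to
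\[
\sum_{\nu=0}^{a-1}(K\otimes\omega^\nu)|_p+\sum_{\nu=0}^{b-1}(K\otimes\omega^\nu)|_q .
\]
The localization formula gives the stated sum.

Let $i$ be even. The universal divisor over $\Pro(W_i)$ has ideal sheaf $\Ocal(-i)\boxtimes\Ocal_{\Pro(W_i)}(-1)$. Hence
\[
\cs(K^{[i]};z)=\frac{\cs(\chi(K);z)}{\cs(\chi(K(-i));z-H)}.
\]
For a polynomial $g$ we have $\pi_{i*}g(H)=[x^{-1}]\,g(x)/\cs(W_i;x)$, and the formula follows.

The recursion comes from \eqref{eq:J}, which gives $\Ocal(2)+\Ocal(-2)=\pi^*W_2-1$. The expressions for the Chern classes of $W_2$, $V_j$ and $Y_j$ may be checked separately in $R^\sigma$ and in $\bar A(\Bcal)$. For $W_2$ and $V_j$ they hold by the construction of the isomorphism in Proposition \ref{prop:amb}. Both sides of \eqref{eq:Y} map to $p_j(z)p_j(z+t)$ in $R^\sigma$. If all degrees are even, both sides map to $u_j(\wp(z))$ in $\bar A(\Bcal)$, because Step 3 shows that $p_j(z)p_j(z+t)\equiv u_j(z^4+c_2z^2)$ modulo $\partial R$. If some degree is odd, then $1\in\partial R$, so $c_3=0$ and $\bar A(\Bcal)=0$.\qed

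\section{Examples}\label{sec:ex}

\subsection{Projective spaces}\label{sec:proj}
For $\Pro^r$ one can use a smaller ambient stack. Let $d\ge2$ be even. A line bundle of degree $d$ on a conic has the form $L=\Ocal(d)\otimes\pi^*\ell$; put $T=c_1(\ell)$. Then $\Mcal_0(\Pro^r,d)$ is open in the bundle $(\pi_*L)^{r+1}$ over $B\PGL_2\times B\G_m$.

For $1\le i\le d$, the tuples of sections vanishing on a divisor of degree $i$ form a subbundle over $\Ccal^{(i)}$, of class $c_i(L^{[i]})^{r+1}$. Every tuple with a base point lifts to one of these subbundles. In particular the zero tuple lifts for $i=2$. A tuple vanishing on $D'+D''$ vanishes on $D'$, so Lemmas \ref{lem:lift} and \ref{lem:adm} give
\[
A^*(\Mcal_0(\Pro^r,d))=\frac{A^*(B\PGL_2)[T]}{\big(\pi_{i*}(\gamma\,c_i(L^{[i]})^{r+1})\ :\ (i,\gamma)\text{ admissible},\ i\le d\big)},
\]
where $\gamma=1,t$ suffice for $i=1$.

Let $d=2$. The relations with $i=1$ are
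\[
\frac{(T+t)^{r+1}-(T-t)^{r+1}}{t},\qquad (T+t)^{r+1}+(T-t)^{r+1},\qquad\text{where }t^2=-c_2 .
\]
They are the classes $\alpha^r_{1,0}$ and $\alpha^r_{1,1}$ of \cite{CF26}. On $\Pro(W_2)$ we have $L^{[2]}=(W_2/\Ocal_{\Pro(W_2)}(-1))\otimes\ell$, so the relations with $i=2$ are the classes $\alpha^r_{2,k}$, $k=0,1,2$. This recovers the theorem of \cite{CF26}, and shows that its relation $(T^3+c_2T+c_3)^{r+1}$ follows from the others. In characteristic $2$ one adds the single relation $c_3=0$. For instance, $A^*(\Mcal_0(\Pro^1,2))$ is $\Z[T]/(4T)$ in characteristic different from $2$, with $c_3=2T^3$. In characteristic $2$ it is $\Z[T]/(4T,2T^3)$.

\subsection{Curves of bidegree $(2,2)$ in the flag threefold}
Let $N=3$, $\mathbf k=(1,2)$, $\mathbf d=(2,2)$, and $\operatorname{char}\Bbbk\ne2$. The graded pieces of the flag are line bundles
\[
E_1=\Ocal(2)\otimes\ell_1,\qquad E_2-E_1=\ell_2,\qquad E_3-E_2=\Ocal(-2)\otimes\ell_3 .
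\]
So $X$ is a vector bundle over $B\PGL_2\times B\G_m^3$, and $X_2=X$. We apply Propositions \ref{prop:fl} and \ref{prop:jump}. Write $T$, $T'$, $T+y$ for the first Chern classes of $\ell_1,\ell_2,\ell_3$.

The vanishing of the Chern classes of $V(E_3)=W_2\ell_1+\ell_2-\ell_3$ reads
\[
T'=y-2T,\quad c_2=3T^2-3Ty,\quad T^3+c_2T+c_3=3TT'^2,\quad 3TT'^3=0.
\]
Given this, $\langle P(E_3)\rangle$ is generated by the non-leading coefficients of
\[
\cs(E_3;z)=(z+T')\big((z+T)(z+T+y)+c_2+ty\big).
\]
Multiplying by $1$ or $t$ and pushing forward gives $2y=0$ and $16T^3=0$. Then $c_3=8T^3+T^2y+Ty^2$, so $2c_3=0$ imposes nothing new, and $3TT'^3=8T^4+Ty^3$.

The ideal $\langle Y(E_3)\rangle$ imposes $\wp(z+T)=\wp(z+T+y)$, which now amounts to $y^4=0$. The series $\Qcal_{h,3,2}$ contain no negative powers of $x$. The coefficients of the series $\Qcal_{h,3,0}$ have at most a simple pole at $x=-T-y$. The residue there is a multiple of $\wp(z+T)/\wp(z+T+y)=1$, so these series contribute nothing more. Therefore
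\[
A^*(\Mcal_0(\Fl,(2,2)))=\frac{\Z[T,y]}{(2y,\ 16T^3,\ 8T^4+Ty^3,\ y^4)}.
\]

\end{document}
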